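\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{index}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Higher index theory for graphs of large girth\\ by cutting trees}
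\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willett and Yu proved three results about a sequence of finite graphs whose girth tends to infinity: the coarse assembly map is injective; it is not surjective if the graphs expand; and its maximal version is an isomorphism if the degrees are bounded. We give a short proof of all three, with no bound on the degrees in the first two.

The main tool is to lift an operator to the universal covering trees and compress it to half-trees. The Fredholm indices of the compressions give injectivity. For the maximal assembly map, a Toeplitz extension and a path of $2\times2$ unitary matrices replace the infinite-dimensional Dirac-dual-Dirac method.
\end{abstract}

\tableofcontents

\section{Introduction}

For a proper, uniformly discrete metric space $X$, taking higher indices defines the \emph{coarse assembly map}
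$$
\mu:KX_*(X):=\lim_{R\to\infty}K_*(P_R(X))\longrightarrow K_*(C^*(X))
$$
from the $K$-homology of the Rips complexes of $X$ to the $K$-theory of its Roe algebra. When $X$ has bounded geometry, $\mu$ factors through the \emph{maximal coarse assembly map} $\mu_{\max}$, which takes values in $K_*(C^*_{\max}(X))$ \cite{GWY}. The coarse Baum-Connes conjecture for $X$ asserts that $\mu$ is bijective. This paper concerns the following class of spaces, on which the two maps can behave very differently.

\begin{definition}
A \emph{space of graphs} is a disjoint union $X=\sqcup_{n\in\N}G_n$ of finite connected simplicial graphs, with a metric that extends their edge metrics and satisfies $d(G_n,G_m)\to\infty$ as $n+m\to\infty$ with $n\neq m$. It has \emph{large girth} if the length $g_n$ of a shortest cycle in $G_n$ tends to infinity.
\end{definition}

\begin{definition}
The \emph{Laplacian} of $G_n$ is the operator on $l^2(G_n)$ given by
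$$
(\Delta_nf)(x)=f(x)-\sum_{d(x,y)=1}\frac{f(y)}{\sqrt{\deg(x)\deg(y)}}.
$$
The space $X$ is a \emph{weak expander} if $|G_n|\to\infty$ and there is $c>0$ such that every $\Delta_n$ has spectrum in $\{0\}\cup[c,2]$. The degrees need not be bounded.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of Willett and Yu \cite[Theorem 1.5]{WY1}. We include its third part, which they prove in the sequel \cite{WY2}.

\begin{theorem}[Willett--Yu]\label{main}
Let $X=\sqcup G_n$ be a space of graphs with large girth.
\begin{enumerate}[(i)]
\item If $X$ is a weak expander, then $\mu$ is not surjective.
\item The map $\mu$ is injective.
\item If the vertex degrees are uniformly bounded, then $\mu_{\max}$ is an isomorphism.
\end{enumerate}
\end{theorem}

The definition of girth presupposes a cycle. If one also admits trees, with girth $\infty$, our proofs of (ii) and (iii) are unchanged, and our proof of (i) works provided that infinitely many $G_n$ contain a cycle. A proviso of this kind also appears in \cite[Lemma 5.6]{WY1}, and one is needed: a sequence of growing stars is a weak expander, but it is coarsely equivalent to a sequence of points, for which $\mu$ is bijective.

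The earlier work closest to Theorem \ref{main} is as follows.
\begin{itemize}
\item Higson \cite{Hig} showed that $\mu$ is not surjective for certain expanders by lifting operators to covering spaces and comparing two traces; see also Higson--Lafforgue--Skandalis \cite{HLS}. The proof of (i) in \cite{WY1} develops this method, using operator norm localization \cite{CTWY} and Atiyah's $\Gamma$-index theorem. The proof of (ii) there is a reduction to the strong Novikov conjecture for free groups.
\item Oyono-Oyono and Yu \cite{OY} proved that $\mu_{\max}$ is an isomorphism for certain expanders built from groups. The proof of (iii) in \cite{WY2} is a uniform version of the infinite-dimensional Dirac-dual-Dirac argument of Higson and Kasparov \cite{HK}, carried out with twisted Roe and localization algebras. Chen, Wang and Yu \cite{CWY} extended the result to spaces with a fibred coarse embedding into Hilbert space.
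\item Finn-Sell and Wright \cite{FW} found another route to (i) and (ii) for bounded degrees, through a partial action of a free group and the boundary of the coarse groupoid. Finn-Sell \cite{FS} obtained the theorem of \cite{CWY}, and hence (iii), in the same framework. These arguments rest on the Baum-Connes conjecture for a-T-menable groupoids, which is Tu's generalization \cite{Tu} of the Higson--Kasparov theorem.
\end{itemize}

The proof below assumes no case of the Baum-Connes or Novikov conjectures, and does not use Atiyah's theorem, groupoids or equivariant $K$-homology. Its inputs are the basic properties of $C^*$-algebra $K$-theory and the facts about $K$-homology recalled in Section \ref{asssec}.

The idea is to compute directly. Apart from the class of a point, $KX_0(X)$ is $\prod\Z/\oplus\Z$, and $KX_1(X)$ is $\prod H_1(G_n)/\oplus H_1(G_n)$. In degree zero, assembly produces differences of diagonal projections, which are detected by their ranks. For these projections Higson's two traces agree by inspection. In degree one, we lift a unitary to the covering trees, cut at an edge, and take a Fredholm index. The resulting \emph{flow} recovers the homology class. For (iii) we must also show that there are no further classes in $K_*(C_{\max}^*(X))$. Cutting at every edge defines a Toeplitz extension, and a single homotopy shows that the classes which lift to this extension come from diagonal operators. This settles both degrees at once.

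The ingredients have earlier sources. Part (i) follows Higson and Willett--Yu; our changes are to remove the index theorem and to show that the Kazhdan projection is a ghost even when the degrees are unbounded. The flow is a version for trees of Roe's partition index \cite{Roe} and of Kitaev's flow of a unitary matrix \cite[Appendix C]{Kit}. Manuilov \cite{Man} constructs maps in the opposite direction, from graph homology to the $K$-theory of Roe algebras. The Toeplitz extension and the homotopy are adapted from work on groups acting on trees by Pimsner--Voiculescu \cite{PV}, Cuntz \cite{Cu1}, Lance \cite{Lan}, Julg--Valette \cite{JV} and Pimsner \cite{Pim}; see McClanahan \cite{McC} for partial actions. Our contribution is to run that argument directly in the maximal Roe algebra, where it needs no group action and can be given in full. It is specific to trees, and does not recover the more general results of \cite{CWY,FS}.

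\subsection*{Outline of the paper}

Sections \ref{graphsec} to \ref{asssec} contain preliminaries on graphs, Roe algebras and assembly. Sections \ref{surjsec}, \ref{injsec} and \ref{maxsec} prove parts (i), (ii) and (iii) of Theorem \ref{main}, in that order. Throughout, $X=\sqcup G_n$ is a space of graphs with large girth, and trees are allowed.

\section{Graphs and their universal covers}\label{graphsec}

We use the same letter $G$ for a graph and its vertex set, and write $\bG$ for the corresponding one-dimensional complex with edges of length one. Edges are oriented: $e$ runs from $e_-$ to $e_+$, and $\bar e$ is its reverse. A path is \emph{reduced} if no edge in it is immediately followed by its reverse. Balls are closed, $\chi_S$ is the characteristic function of $S$, and $R$ always denotes a positive integer.

Let $G$ be connected of girth $g$, and let $\pi:\wt G\to G$ be its universal cover. Two distinct reduced paths in $G$ with the same endpoints have total length at least $g$. Therefore
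\begin{equation}\label{iso}
\pi\text{ is isometric on every set of diameter at most }g/2.
\end{equation}
The \emph{Rips complex} $P_R(G)$ has as simplices the finite sets of diameter at most $R$. The next two lemmas are well known; for the first, compare \cite{Ada}.

\begin{lemma}\label{rips}
If $g\geq4R$, the inclusion $\bG\to P_R(G)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $S$ be a finite subtree of $\wt G$, and let $x$ be a leaf of $S$ with neighbour $x'$. A simplex of $P_R(S)$ containing $x$ remains a simplex when $x'$ is added. Sliding $x$ to $x'$ therefore deformation retracts $P_R(S)$ onto $P_R(S\setminus\{x\})$. By induction $P_R(S)$ is contractible, and hence so is $P_R(\wt G)$.

By \eqref{iso}, $\pi$ maps balls of radius $R$ isometrically onto balls of radius $R$. Thus $P_R(\wt G)\to P_R(G)$ is a covering, with the same deck group as $\wt\bG\to\bG$. The inclusion is then a map of aspherical complexes that is an isomorphism on fundamental groups.
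\end{proof}

\begin{lemma}\label{partition}
Every tree has a partition into sets of diameter at most $4R$ such that each ball of radius $R$ meets at most three of them.
\end{lemma}

\begin{proof}
Choose a root, and let layer $k$ consist of the vertices with depth in $[kR,(k+1)R)$. For $k\geq1$, divide layer $k$ according to the ancestor at depth $(k-1)R$. Each piece has diameter at most $4R$, and distinct pieces of one layer are more than $2R$ apart. A ball of radius $R$ meets at most three layers.
\end{proof}

\section{Roe algebras and lifting}\label{algsec}

Fix a separable infinite-dimensional Hilbert space $H$, and write operators on $l^2(X,H)$ as matrices $(T_{x,y})$ over $\Bd(H)$. An operator has \emph{propagation at most $R$} if $T_{x,y}=0$ whenever $d(x,y)>R$. Let $\B[X]$ be the $*$-algebra of bounded operators of finite propagation, and $\C[X]$ the ideal of those with compact entries. The \emph{Roe algebra} $C^*(X)$ is the norm closure of $\C[X]$. When the degrees are bounded, $C^*_{\max}(X)$ is the enveloping $C^*$-algebra of $\C[X]$, and $\lambda:C^*_{\max}(X)\to C^*(X)$ is the canonical map. A \emph{diagonal projection} is a projection in $\C[X]$ whose matrix is diagonal.

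Let $\Gamma_n$ be the deck group of $\wt G_n$, and let $A_n$ be the norm closure of the $\Gamma_n$-invariant operators on $l^2(\wt G_n,H)$ with finite propagation and compact entries. Choosing one lift of each vertex identifies $l^2(\wt G_n,H)$ with $l^2(\Gamma_n)\otimes l^2(G_n,H)$, and $A_n$ with $C^*_r(\Gamma_n)\otimes\K(l^2(G_n,H))$.

If $T\in\B[X]$ has propagation at most $R$, its \emph{lift} to $\wt G_n$ is defined by
$$
(\wt T_n)_{x,y}=\begin{cases}T_{\pi(x),\pi(y)}&d(x,y)\leq R,\\0&\text{otherwise.}\end{cases}
$$
For any bounded operator $T$ on $l^2(X,H)$, put
$$
\|T\|_{R}=\limsup_{n\to\infty}\ \sup\{\|T\chi_S\|:S\subseteq G_n,\ \diam S\leq R\}.
$$
An element of $C^*(X)$ is a \emph{ghost} if these seminorms all vanish on it. The following lemma corresponds to \cite[Lemmas 3.8, 3.12 and 5.5]{WY1}.

\begin{lemma}\label{lift}
The formula $\phi(T)=[\wt T_n]$ extends to a $*$-homomorphism from the norm closure of $\B[X]$ to $\prod\Bd(l^2(\wt G_n,H))/\oplus\Bd(l^2(\wt G_n,H))$. It maps $C^*(X)$ into $\prod A_n/\oplus A_n$ and vanishes on ghosts.
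\end{lemma}

\begin{proof}
By \eqref{iso}, up to finitely many $n$, lifting is independent of $R$ and preserves sums, products and adjoints. Partition $\wt G_n$ into sets $S_i$ as in Lemma \ref{partition}, and decompose a vector accordingly as $\xi=\sum\xi_i$. At most three of the vectors $\wt T_n\xi_i$ are non-zero at any vertex. If $g_n\geq12R$, then $\pi$ is isometric on the $R$-neighbourhood of each $S_i$, so
$$
\|\wt T_n\xi\|^2\leq3\sum_i\|\wt T_n\xi_i\|^2\leq3\sum_i\|T\chi_{\pi(S_i)}\|^2\|\xi_i\|^2.
$$
Hence $\|\phi(T)\|\leq\sqrt3\|T\|_{4R}\leq\sqrt3\|T\|$, and $\phi$ extends. It maps $\C[X]$, and thus $C^*(X)$, into $\prod A_n/\oplus A_n$. If a ghost $T'$ is within $\epsilon$ of $T$, then $\|T\|_{4R}\leq\epsilon$, so $\|\phi(T')\|\leq(1+\sqrt3)\epsilon$. Therefore $\phi(T')=0$.
\end{proof}

For any sequence of $C^*$-algebras $C_n$, lifting projections and unitaries term by term gives a natural homomorphism
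\begin{equation}\label{termwise}
K_*\Big(\frac{\prod C_n}{\oplus C_n}\Big)\longrightarrow\frac{\prod K_*(C_n)}{\oplus K_*(C_n)}.
\end{equation}
We use it to define two maps
$$
\rk:K_0(C^*(X))\to\frac{\prod\Z}{\oplus\Z},\qquad\tr:K_0(C^*(X))\to\frac{\prod\R}{\oplus\R}.
$$
Only finitely many non-zero entries of an element of $\C[X]$ join different graphs. Compression to the $G_n$ is therefore a $*$-homomorphism from $C^*(X)$ to $\prod\K(l^2(G_n,H))/\oplus\K(l^2(G_n,H))$, and this induces $\rk$. The map $\tr$ is induced by $\phi$ and the canonical traces on the algebras $C_r^*(\Gamma_n)\otimes\K$. For a diagonal projection $q$, the definitions give
\begin{equation}\label{ranktrace}
\rk[q]=\Big[\sum_{x\in G_n}\operatorname{rank}(q_{x,x})\Big]=\tr[q].
\end{equation}

\section{Assembly for spaces of graphs}\label{asssec}

We first recall the standard facts that we need; see \cite{HR,WYbook}, and \cite{GWY} for the maximal case. Locally finite $K$-homology is homotopy invariant and turns countable disjoint unions into products. In particular, for $\bX=\sqcup\bG_n$ we have $K_*(\bX)=\prod K_*(\bG_n)$.

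For a finite connected graph, $K_0(\bG)=\Z$ is generated by any point. We regard $H_1(G)$ as the group of integer-valued functions $h$ on the oriented edges that satisfy
\begin{equation}\label{cycle}
h(e)+h(\bar e)=0,\qquad\sum_{e_-=v}h(e)=0
\end{equation}
for every edge $e$ and every vertex $v$, respectively. Let $z_e:\bG\to S^1$ equal $\exp(2\pi is)$ at distance $s$ along $e$, and $1$ off $e$. The index pairing gives an isomorphism
\begin{equation}\label{kone}
K_1(\bG)\xrightarrow{\ \cong\ }H_1(G),\qquad a\mapsto(\langle a,z_e\rangle)_e,
\end{equation}
as one sees from the exact sequence of $\bG$ relative to its vertices.

Let $\kappa:K_*(\bX)\to KX_*(X)$ be induced by the inclusion $\bX\subseteq P_1(X)$. We have $\mu=\lambda_*\mu_{\max}$ whenever the right side is defined. On $K_*(\bX)$, the definition of assembly reads as follows.
\begin{itemize}
\item[(A0)] Let $q$ be a diagonal projection, and let $a\in K_0(\bX)$ be the class that counts each vertex $x$ with multiplicity $\operatorname{rank}(q_{x,x})$. Then $\mu\kappa(a)=[q]$, and likewise for $\mu_{\max}$.
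\item[(A1)] Let $Z$ be a countable dense subset of $\bX$. A class $a=(a_n)\in K_1(\bX)$ is represented by a bounded self-adjoint operator $E=\oplus E_n$ on $l^2(Z,H)$, of propagation at most one, such that $E_n^2-E_n$ and $[E_n,f]$ are compact for all $f\in C(\bG_n)$. Assign each point of $Z$ to a nearest vertex of its graph. Choosing a unitary at each vertex then identifies $l^2(Z,H)$ with $l^2(X,H)$, so that $E\in\B[X]$ and $E^2-E\in\C[X]$. We have
$$
\mu\kappa(a)=[\exp(2\pi iE)],\qquad\langle a_n,z_e\rangle=\ind\big(1+E_n(z_e-1)\big).
$$
\end{itemize}
Other sign conventions make no difference to the arguments.

\begin{lemma}\label{domain}
The map $\kappa$ is surjective. It sends a finitely supported sequence to a multiple of the class of a point in degree zero, and to zero in degree one.
\end{lemma}

\begin{proof}
Any finite subcomplex of $P_R(X)$ lies in a simplex of some $P_{R'}(X)$, so its contribution to $KX_*(X)$ factors through the $K$-homology of a point. This proves the second statement. For fixed $R$ and large $N$, the complex $P_R(X)$ is the disjoint union of a finite complex and the $P_R(G_n)$ with $n\geq N$. The first statement now follows from Lemma \ref{rips}.
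\end{proof}

By (A0) and Lemma \ref{domain}, the image of $\mu$ or $\mu_{\max}$ in degree zero is exactly the subgroup generated by the diagonal projections.

\section{Ghosts and the failure of surjectivity}\label{surjsec}

\begin{theorem}\label{surj}
If $X$ is a weak expander and infinitely many $G_n$ contain a cycle, then $\mu$ is not surjective in degree zero.
\end{theorem}

The kernel of $\Delta_n$ is spanned by the function $\sqrt{\deg}$. Let $p_n$ be the projection onto it, and write $\vol S=\sum_{x\in S}\deg(x)$. Then
$$
\|p_n\chi_S\|^2=\frac{\vol S}{\vol G_n}.
$$
When the degrees are bounded, this clearly tends to zero uniformly over sets of a given diameter. The following lemma is needed only for unbounded degrees.

\begin{lemma}\label{volume}
Let $G$ be a finite connected graph of finite girth $g$ whose Laplacian $\Delta$ has spectrum in $\{0\}\cup[c,2]$. Put $m=\lfloor g/2\rfloor-1$. If $S\subseteq G$ has diameter at most $R<m$, then
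$$
\frac{\vol S}{\vol G}\leq\frac1{c(m-R)}.
$$
\end{lemma}

\begin{proof}
Delete leaves from $G$ until none remain. As $G$ has a cycle, the result is a non-empty connected graph $C$ with all degrees at least two, and $G$ consists of $C$ with trees attached. Let $r:G\to C$ collapse these trees. Choose $v\in r(S)$ and put $W=\{x\in G:d(r(x),v)\leq R\}$, so that $S\subseteq W$.

The edges leaving $W$ are the edges of $C$ between the spheres of radii $R$ and $R+1$ about $v$. Let $k$ be their number. The ball of radius $m$ about $v$ in $C$ is a tree in which every vertex of depth less than $m$ has a child. Thus $k\geq1$, and each sphere of radius $R+1,\dots,m$ has at least $k$ vertices. Hence $\vol(G\setminus W)\geq k(m-R)$. Applying the spectral gap to $\xi=\chi_W\sqrt{\deg}$ gives
$$
k=\langle\Delta\xi,\xi\rangle\geq c\,\frac{\vol W\,\vol(G\setminus W)}{\vol G}\geq ck(m-R)\frac{\vol S}{\vol G}.
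$$
Now divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
Fix a rank one projection $q_0$ on $H$. With sums taken over those $n$ for which $G_n$ has a cycle, the \emph{Kazhdan projection}
$$
p=\bigoplus p_n\otimes q_0=\lim_{k\to\infty}\bigoplus(1-\Delta_n/2)^k\otimes q_0
$$
belongs to $C^*(X)$, since the spectral gap makes the limit converge in norm. It has rank one on infinitely many graphs, so $\rk[p]\neq0$. It is a ghost by Lemma \ref{volume}, so $\tr[p]=0$ by Lemma \ref{lift}. But $\rk$ and $\tr$ agree on the image of $\mu$, by \eqref{ranktrace}.
\end{proof}

\section{Flows and injectivity}\label{injsec}

\begin{theorem}\label{inj}
The map $\mu$ is injective.
\end{theorem}

For each edge $e$ of $G_n$, choose a lift $\tilde e$. Removing $\tilde e$ divides $\wt G_n$ into two \emph{half-trees}. Let $\chi_e$ be the characteristic function of the one containing $\tilde e_+$, and put $H_e=\chi_el^2(\wt G_n,H)$. Only finitely many pairs of vertices within a given distance of each other are separated by $\tilde e$. Hence $\chi_e$ commutes with $A_n$ modulo compact operators, and compression is a $*$-homomorphism from $A_n$ to the Calkin algebra $\mathcal C(H_e)$.

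\begin{definition}
The \emph{flow} of a unitary $u\in1+M_k(A_n)$ is the function
$$
e\longmapsto\ind\big(\chi_eu\chi_e:H_e^k\to H_e^k\big).
$$
\end{definition}

By $\Gamma_n$-invariance, the flow does not depend on the lifts. If $\wt G_n$ is partitioned into a finite set and finitely many half-trees, then $u$ is block diagonal modulo compact operators, and its block on the finite set is a compact perturbation of $1$. The indices on the half-trees therefore sum to $\ind u=0$. Applied to the two sides of an edge, and to the half-trees around a vertex, this gives \eqref{cycle}. So the flow is a homomorphism $K_1(A_n)\to H_1(G_n)$. Composing with $\phi_*$ and \eqref{termwise}, we obtain
$$
\fl:K_1(C^*(X))\longrightarrow\frac{\prod H_1(G_n)}{\oplus H_1(G_n)}.
$$

\begin{proposition}\label{flow}
Identify $K_1(\bG_n)$ with $H_1(G_n)$ by \eqref{kone}. Then $\fl(\mu\kappa(a))=-[a_n]$ for every $a=(a_n)\in K_1(\bX)$.
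\end{proposition}

\begin{proof}
Represent $a$ by $E$ as in (A1), and let $n$ be large. Then $\wt E_n^2-\wt E_n$ is the lift of $E^2-E$, and lies in $A_n$. Hence $u_n=\exp(2\pi i\wt E_n)$ lies in $1+A_n$. By Lemma \ref{lift}, $\phi(\exp(2\pi iE))=[u_n]$.

The identification in (A1) lifts to an identification of $l^2(\wt G_n,H)$ with $l^2(\pi^{-1}(Z\cap\bG_n),H)$, on which bounded functions on $\wt\bG_n$ act. Fix an edge $e$. Let $f$ be the continuous function on $\wt\bG_n$ that increases linearly from $0$ to $1$ along $\tilde e$ and is constant on either side. On the $10$-neighbourhood $V$ of $\tilde e$, the map $\pi$ identifies the compression of $\wt E_n$ with a compression of $E_n$, and identifies $f$ with the restriction of a continuous function on $\bG_n$. The commutator $[\wt E_n,f]$ is supported on $V$, and so it is compact.

The images $s$ and $t$ of $\wt E_n$ and $f$ in the Calkin algebra are thus commuting self-adjoint elements. As $f^2-f$ has compact support, $(s^2-s)(t^2-t)=0$. It follows that
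$$
\big(1+t(\exp(2\pi is)-1)\big)\big(1+s(\exp(2\pi it)-1)\big)=\exp(2\pi ist),
$$
because this holds for real numbers whenever one of them is $0$ or $1$. The two factors are therefore invertible, with opposite indices.

Since $f-\chi_e$ has bounded support, the first factor is represented by $\chi_eu_n\chi_e+1-\chi_e$, whose index is the flow of $u_n$ at $e$. The second is represented by $1+\wt E_n(\exp(2\pi if)-1)$. This is the identity off $V$, and on $V$ it is a copy of $1+E_n(z_e-1)$, which is itself the identity off $\pi(V)$. Its index is thus $\langle a_n,z_e\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
By Lemma \ref{domain}, it suffices to show that $\mu\kappa(a)=0$ implies $\kappa(a)=0$. The sequence $a$ is finitely supported: this follows from Proposition \ref{flow} in degree one, and from (A0) and \eqref{ranktrace} in degree zero. By Lemma \ref{domain} again, it remains to see that a rank one diagonal projection $q$, supported on $G_0$, has infinite order in $K_0(C^*(X))$; compare \cite[Proposition 2.10]{OY}.

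Let $C_N$ be the closure of the set of elements of $\C[X]$ that commute with $\chi_{G_n}$ for all $n>N$. These algebras increase and have dense union. Compression to $G_0\sqcup\dots\sqcup G_N$ is a $*$-homomorphism from $C_N$ to the compact operators, and it fixes $q$. So $[q]$ has infinite order in every $K_0(C_N)$, and hence in their direct limit.
\end{proof}

\section{The maximal coarse assembly map}\label{maxsec}

In this section the vertex degrees are uniformly bounded.

\begin{theorem}\label{max}
The map $\mu_{\max}$ is an isomorphism.
\end{theorem}

The theorem follows from a statement that does not mention assembly.

\begin{proposition}\label{key}
The group $K_0(C^*_{\max}(X))$ is generated by diagonal projections, and $\fl\circ\lambda_*$ is injective on $K_1(C^*_{\max}(X))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{max}, given Proposition \ref{key}]
Injectivity follows from Theorem \ref{inj}, since $\mu=\lambda_*\mu_{\max}$. Surjectivity in degree zero follows from (A0). In degree one, Proposition \ref{flow} shows that every class has the same flow as a class in the image of $\mu_{\max}$, and the two classes must then be equal.
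\end{proof}

To prove the proposition we work modulo finitely supported matrices. Those in $\C[X]$ form an increasing union of $C^*$-algebras, so their closure in $C^*_{\max}(X)$ is a copy of the compact operators $\K$. Put $Q=C^*_{\max}(X)/\K$. Let $M$ be the enveloping $C^*$-algebra of the quotient of $\B[X]$ by its finitely supported matrices. The next lemma shows that $M$ exists; compare \cite[Lemma 3.4]{GWY}.

\begin{lemma}\label{norm}
For each $R$ there is $N_R$ such that any matrix $T$ of propagation at most $R$, with entries of norm at most $s$, lies in $\B[X]$ and has norm at most $N_Rs$ in every $*$-representation of $\B[X]$. The natural map $Q\to M$ embeds $Q$ as an ideal.
\end{lemma}

\begin{proof}
As the degrees are bounded, the entries of $T$ can be shared among $N_R$ matrices, each with at most one non-zero entry in every row and column. If $T'$ is one of these, then $s^2-T'^*T'=b^*b$ for a diagonal $b\in\B[X]$. This proves the first statement.

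It also gives $\|T'a\|_{\max}\leq s\|a\|_{\max}$ for $a\in\C[X]$. Thus $\B[X]$ acts by multipliers on $C^*_{\max}(X)$, and so on $Q$, where finitely supported matrices act as zero. We obtain a map from $M$ to the multiplier algebra of $Q$ whose composition with $Q\to M$ is the inclusion. So $Q\to M$ is injective, and its image is an ideal because $\C[X]$ is an ideal in $\B[X]$.
\end{proof}

We use the same symbol for a matrix and its image in $M$. Compression to the graphs defines a $*$-homomorphism
$$
\rho:M\longrightarrow\frac{\prod\Bd(l^2(G_n,H))}{\oplus\Bd(l^2(G_n,H))}.
$$

\subsection*{The homotopy}

Let $Y$ be the set of reduced paths in the graphs $G_n$, including the vertices as paths of length zero. Write $Y_x$ for the paths that end at $x$, $Y(v)$ for those that start at $v$, and $Y(e)$ for those with first edge $e$. Path lifting identifies $Y(v)$ with $\wt G_n$, and $l^2(Y(e),H)$ with the half-tree space $H_e$.

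Fix unitaries $l^2(Y_x)\otimes H\cong H$ for all $x$. These identify $l^2(Y,H)$ with $l^2(X,H)$, so we may describe elements of $M$ by operators on $l^2(Y,H)$. For example, let $\iota(T)$ act as $T$ on the paths of length zero and as zero on the other paths. Then $\iota:Q\to Q$ is conjugation by a diagonal isometry in $M$, so it induces the identity on $K$-theory.

Let $e$ be an edge from $y$ to $x$. Appending $e$ to a path, and cancelling if necessary, is a bijection $Y_y\to Y_x$. Let $U^0_e:l^2(Y_y)\to l^2(Y_x)$ be the corresponding unitary. Define $U_e^1$ by exchanging two of its values:
$$
U^0_e:\quad y\mapsto e,\quad\bar e\mapsto x;\qquad\qquad U^1_e:\quad y\mapsto x,\quad\bar e\mapsto e.
$$
Fix a continuous path $(w_t)_{t\in[0,1]}$ of $2\times2$ unitary matrices from the identity to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For one edge $e$ from each pair $\{e,\bar e\}$, put
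$$
U^t_e=U^0_e(w_t\oplus1),\qquad U^t_{\bar e}=(U^t_e)^*,
$$
where $w_t$ acts on the span of the paths $y$ and $\bar e$. At $t=0$ and $t=1$ this agrees with the previous definitions for both orientations.

If $d(x,y)\leq R$ in $G_n$ and $n$ is large, there is a unique geodesic from $y$ to $x$. Let $U^t_{x,y}$ be the product of the $U^t_e$ along it. For $T\in\C[X]$ of propagation at most $R$, define
$$
\alpha_t(T)_{x,y}=U^t_{x,y}\otimes T_{x,y}
$$
for such pairs, and let all other entries be zero. For large $n$, a geodesic triangle of a given size lies in a subtree of $G_n$, and then $U^t_{x,y}U^t_{y,z}=U^t_{x,z}$. Thus $\alpha_t$ is a $*$-homomorphism $\C[X]\to M$ that kills finitely supported matrices. By maximality it extends to
$$
\alpha_t:Q\longrightarrow M.
$$
Lemma \ref{norm} gives $\|\alpha_t(T)-\alpha_{t'}(T)\|\leq N_RR\|w_t-w_{t'}\|\,\|T\|$, so $(\alpha_t)$ is a homotopy.

The two ends of this homotopy have different block structures.
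\begin{itemize}
\item The operator $\alpha_0(T)$ is block diagonal for the sets $Y(v)$, and on each of them it is the lift $\wt T_n$.
\item Each $U^1_e$ takes paths of length zero to paths of length zero, and preserves the first edge of any other path up to orientation. Thus $\alpha_1=\iota+\alpha'$ is a sum of $*$-homomorphisms with orthogonal ranges, and $\alpha'(T)$ is block diagonal for the sets $Y(e)\cup Y(\bar e)$.
\end{itemize}
In other words, the same half-trees $Y(e)$ are joined around vertices at $t=0$, and in pairs across edges at $t=1$. The second way of joining them leaves one copy of $X$ over.

\subsection*{The Toeplitz extension}

Call a bounded operator on $l^2(Y,H)$ \emph{short} if its entries as a $Y\times Y$ matrix are compact and, for some $L$, vanish unless both paths have length at most $L$. A short operator of finite propagation lies in $\C[X]$, since only finitely many paths of length at most $L$ end at a given vertex. Consider the three families of disjoint sets
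$$
\{Y(e)\}_e,\qquad\{Y(v)\}_v,\qquad\{Y(e)\cup Y(\bar e)\}_{\{e,\bar e\}}.
$$
For each family, take the short operators that are direct sums of blocks on its members. Such an operator has propagation at most $2L$. Let $J$, $J_0$ and $J_1$, respectively, be the closures in $Q$ of these three algebras. Note that $J\subseteq J_0\cap J_1$.

\begin{lemma}\label{local}
Each of $J$, $J_0$ and $J_1$ has trivial $K_1$-group, and its $K_0$-group is generated by diagonal projections. Taking the ranks of the blocks identifies $K_0(J)$ with $\prod_e\Z/\oplus_e\Z$.
\end{lemma}

\begin{proof}
For fixed $L\geq1$, the operators in question form a $C^*$-algebra $\prod_i\K$, with one factor for each block. Its map to $Q$ kills $\oplus_i\K$. Composing with $\rho$ shows that it kills nothing else, as each $G_n$ contributes finitely many blocks. So each of the three algebras is an inductive limit of copies of $\prod_i\K/\oplus_i\K$, with connecting maps that preserve ranks.

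Since $K$-theory commutes with products of stable $C^*$-algebras \cite[Section 2.7]{WYbook}, each copy has $K_0=\prod_i\Z/\oplus_i\Z$ and $K_1=0$. Any family of non-negative ranks is realized by a projection supported on a single path in each block, and such a projection is diagonal.
\end{proof}

For $T\in\C[X]$, let $\beta(T)$ be the direct sum of the compressions of $\alpha_0(T)$ to the sets $Y(e)$. Its block on $H_e$ is the operator $\chi_e\wt T_n\chi_e$ of Section \ref{injsec}. The map $\beta:\C[X]\to M$ is linear and preserves adjoints.

\begin{lemma}\label{cut}
For $T,T'\in\C[X]$, multiplication by $\beta(T)$ preserves each of $J$, $J_0$ and $J_1$, and
\begin{align*}
\alpha_t(T)-\beta(T)&\in Q,&\beta(TT')-\beta(T)\beta(T')&\in J,\\
\alpha_0(T)-\beta(T)&\in J_0,&\alpha'(T)-\beta(T)&\in J_1.
\end{align*}
\end{lemma}

\begin{proof}
Let $T$ and $T'$ have propagation at most $R$. As $Y\times Y$ matrices, $\alpha_t(T)$, $\alpha'(T)$ and $\beta(T)$ have compact entries, and they change the length of a path by at most $R$. Since $\beta(T)$ is block diagonal for all three families, the first claim follows.

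These operators all agree on paths of length greater than $R$. Indeed, $R$ steps cannot cancel the first edge of such a path, and $U^t_e=U^0_e$ on paths of length at least two. All four differences therefore vanish on paths of length greater than $2R$. The same holds for their adjoints, so they are short. Their block structures place them in the stated algebras.
\end{proof}

By Lemma \ref{cut}, the closure $D$ of $\beta(\C[X])+J$ in $M$ is a $C^*$-algebra with ideal $J$, and $\beta$ induces a $*$-homomorphism $\C[X]\to D/J$. By maximality this extends to $\bar\beta:Q\to D/J$. Define
$$
\T=\{(a,b)\in Q\oplus D:\bar\beta(a)=b+J\},\qquad\sigma(a,b)=a,\qquad\omega(a,b)=b.
$$
We obtain the \emph{Toeplitz extension}
\begin{equation}\label{toeplitz}
0\longrightarrow J\longrightarrow\T\xrightarrow{\ \sigma\ }Q\longrightarrow0.
\end{equation}
The pairs $(T,\beta(T)+j)$, with $T\in\C[X]$ and $j\in J$, are dense in $\T$.

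\begin{lemma}\label{boundary}
Let $\partial$ be the index map of \eqref{toeplitz}. The composition
$$
K_1(C^*_{\max}(X))\longrightarrow K_1(Q)\xrightarrow{\ \partial\ }K_0(J)=\frac{\prod_e\Z}{\oplus_e\Z}
$$
is $\fl\circ\lambda_*$, where a sequence of homology classes is viewed as a function on the edges.
\end{lemma}

\begin{proof}
The $*$-homomorphism $\rho\omega$ maps \eqref{toeplitz} to the extension
$$
0\longrightarrow\frac{\prod_e\K(H_e)}{\oplus_e\K(H_e)}\longrightarrow\frac{\prod_e\Bd(H_e)}{\oplus_e\Bd(H_e)}\longrightarrow\frac{\prod_e\mathcal C(H_e)}{\oplus_e\mathcal C(H_e)}\longrightarrow0,
$$
whose index map takes the Fredholm index in each coordinate. On the ideals it induces the identification of Lemma \ref{local}. The resulting map from $C^*_{\max}(X)$ to the last term is $\phi\lambda$ followed by compression to the half-trees: this holds on $\C[X]$ by the definition of $\beta$, and hence everywhere by continuity. The lemma follows from naturality of the index map.
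\end{proof}

\subsection*{Comparing the two ends}

We use Cuntz's difference construction \cite{Cu2}. Suppose that $I$ is an ideal in a $C^*$-algebra $A$, and that $\psi,\psi':\T\to A$ are $*$-homomorphisms which agree modulo $I$. The algebra $\{(a,a')\in A\oplus A:a-a'\in I\}$ is a split extension of $A$ by $I$, via the second coordinate. Hence
$$
[\psi,\psi']:=(\psi,\psi')_*-(\psi',\psi')_*
$$
is a homomorphism $K_*(\T)\to K_*(I)$. By its definition it is homotopy invariant and natural in the pair $(A,I)$. Moreover $[\theta+\psi,\psi']=\theta_*+[\psi,\psi']$ for any $*$-homomorphism $\theta:\T\to I$ whose range is orthogonal to that of $\psi$.

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{cut} and density, the $*$-homomorphisms $\alpha_t\sigma,\omega:\T\to M$ agree modulo $Q$. Homotopy invariance gives $[\alpha_0\sigma,\omega]=[\alpha_1\sigma,\omega]$. Since $\alpha_1=\iota+\alpha'$ and $\iota_*$ is the identity, this says that
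\begin{equation}\label{euler}
\sigma_*=[\alpha_0\sigma,\omega]-[\alpha'\sigma,\omega]:K_*(\T)\longrightarrow K_*(Q).
\end{equation}
By the same lemma, $\alpha_0\sigma$ and $\omega$ take values in the $C^*$-algebra $D+J_0$ and agree modulo its ideal $J_0$. So the first term on the right of \eqref{euler} factors through $K_*(J_0)$. In the same way, the second factors through $K_*(J_1)$. By Lemma \ref{local}, $\sigma_*$ is therefore zero in degree one, and in degree zero its image consists of combinations of diagonal projections.

Now consider the six-term sequence of \eqref{toeplitz}. As $\sigma_*$ is zero in degree one, $\partial$ is injective on $K_1(Q)$. As $K_1(J)=0$, the map $\sigma_*$ is surjective in degree zero, so $K_0(Q)$ is generated by diagonal projections.

Finally, $K_1(\K)=0$, so $K_1(C^*_{\max}(X))$ injects into $K_1(Q)$, and Lemma \ref{boundary} shows that $\fl\circ\lambda_*$ is injective. The kernel of $K_0(C^*_{\max}(X))\to K_0(Q)$ is the image of $K_0(\K)$, which is generated by a rank one diagonal projection. Hence $K_0(C^*_{\max}(X))$ is also generated by diagonal projections.
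\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The universal property of the maximal norm was needed to extend $\alpha_t$ and $\bar\beta$ from $\C[X]$. Theorem \ref{surj} shows that, for an expander, these maps cannot all be extended in the same way to the usual Roe algebra.
\end{remark}

\end{document}
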